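\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\title[Finite conditions and the preservation of PFA]{Finite conditions and the preservation of PFA under $*$-operationally closed forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}

\newcommand{\restrict}{\upharpoonright}
\newcommand{\force}{\Vdash}
\newcommand{\seq}[1]{{\langle#1\rangle}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\begin{abstract}
We give a short proof of Yoshinobu's theorem that $*$-operationally closed forcing preserves $\mathrm{PFA}$. The axiom is applied to a poset with finite side conditions, defined in the ground model, which builds a play of the $*$-variation of the Banach-Mazur game by filling in its turns in any order.
\end{abstract}

\maketitle

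\section{Introduction}\label{sec:introduction}

Which closure properties of a poset guarantee that it preserves the Proper Forcing Axiom? An argument of Larson \cite{larson} shows that $\omega_2$-directed closedness suffices, and K\"onig and Yoshinobu \cite{ky04} weakened this to $\omega_2$-closedness. One cannot go as far as $(\omega_1+1)$-strategic closedness, since a poset with that property can force $\square_{\omega_1}$, which contradicts $\mathrm{PFA}$ by a theorem of Todorcevic \cite{todorcevic}.

Yoshinobu found that $\mathrm{PFA}$ does survive if the winning strategy needs only limited memory. He first treated the operationally closed posets \cite{y13}, and then the wider class of {\it $*$-operationally closed\/} posets \cite[Theorem 3.1]{y17}, which also contains the $*$-tactically closed ones. From the latter result he recovered Magidor's theorem that $\mathrm{PFA}$ is consistent with $\square_{\kappa,\omega_2}$ for all cardinals $\kappa\geq\omega_2$. The exact rules of the game matter: K\"onig and Yoshinobu \cite{ky25} showed that preservation fails after a small change in them.

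In this paper we give a simpler proof of the theorem for $*$-operationally closed posets. Let $\mathbb{P}$ be such a poset, with a winning $*$-operation $\sigma$, and let $\dot{\mathbb{Q}}$ name a proper poset. The proof in \cite{y17} defines, in the extension by $\mathbb{P}*\dot{\mathbb{Q}}$, a third poset $\mathbb{R}$ of countable initial segments of plays. To see that $\mathbb{P}*\dot{\mathbb{Q}}*\dot{\mathbb{R}}$ is proper, one shows that generic sequences in $\mathbb{P}$ over a countable model $N$ are bounded, builds a second generic sequence in $\mathbb{R}$ over $N[G][H]$, and computes by density arguments both the length and the union of the resulting play. Cox \cite[Theorem 20]{cox} has put arguments of this shape into a general framework, in which the existence of a suitable $\dot{\mathbb{R}}$ is a hypothesis.

Our proof has no third iterand, and none of these steps is needed. Since $\sigma$ does not consult the history of a play, its reply at a turn is determined even if the earlier turns are still blank. So we attach to a condition of $\mathbb{P}*\dot{\mathbb{Q}}$ just finitely many turns, each with a countable model which can define the candidates for the earlier turns. A blank turn is then filled by one use of elementarity, and properness is checked by taking the union of two finite functions.

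From \cite{y17} we keep the plan of obtaining a play from $\mathrm{PFA}$, the use of $\sigma(N\cap\omega_1,A)$ as a generic condition, and the dense sets which make the play continuous. Finite $\in$-chains of models as side conditions are due to Todorcevic \cite{todorcevic}, and finite approximations to a continuous $\omega_1$-sequence to Baumgartner \cite{baumgartner}. Neeman \cite{neeman} adds continuous chains of models with finite conditions by another device, which is also used in \cite{cox}. Our indexed models are in the spirit of the models with markers of Asper\'o and Mota \cite{am}.

In \S\ref{sec:game} we recall the game, and in \S\ref{sec:PFA} we prove the theorem. No result of the papers above is used.

Posets are separative preorders with a greatest element, and limit ordinals are nonzero. A condition $s$ of a poset $\mathbb{T}$ is {\it $(M,\mathbb{T})$-generic\/} if $D\cap M$ is predense below $s$ for every dense (equivalently, every predense) subset $D\in M$ of $\mathbb{T}$. We close this section with two textbook facts about this notion (see \cite[Chapter 31]{jech}).

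\begin{lma}\label{lma:standard}
Let $\chi$ be a sufficiently large regular cardinal and let $M\prec H_\chi$ be countable.
\begin{enumerate}[(1)]
\item Suppose $\mathbb{P},\dot{\mathbb{Q}}\in M$ and $\mathbb{P}$ forces that $\dot{\mathbb{Q}}$ is proper. If $\seq{p,\dot q}\in M\cap(\mathbb{P}*\dot{\mathbb{Q}})$ and $p'\leq p$ is $(M,\mathbb{P})$-generic, then $\seq{p,\dot q}$ has an $(M,\mathbb{P}*\dot{\mathbb{Q}})$-generic extension of the form $\seq{p',\dot q'}$.
\item Suppose $\mathbb{T}\in M$ is a poset and $X\in M$ is a subset of $\mathbb{T}$. If $s\in X$ is $(M,\mathbb{T})$-generic, then $s$ is compatible with a member of $X\cap M$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Let $\dot q'$ name an $(M[\dot G],\dot{\mathbb{Q}})$-generic extension of $\dot q$. Then $\seq{p',\dot q'}$ forces that $M[\dot G][\dot H]$, $M[\dot G]$ and $M$ have the same ordinals.

(2) The conditions which either lie in $X$ or are incompatible with all members of $X$ form a predense set in $M$. So $s$ is compatible with one of them lying in $M$, and this one is of the first kind because $s\in X$.
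\end{proof}

\section{The $*$-variation of the Banach-Mazur game}\label{sec:game}

For a poset $\mathbb{P}$, let $[\mathbb{P}]^{\leq\aleph_0}_+$ be the collection of nonempty, at most countable subsets of $\mathbb{P}$ which have a common extension.

\begin{dfn}[Yoshinobu \cite{y17}]
The game $G^*(\mathbb{P})$ runs as follows:
$$
\begin{array}{rccccccccc}
\mathrm{I}: & A_0 & & A_1 & & \cdots & & A_{\omega+1} & & \cdots\\
\mathrm{II}: & & b_0 & & b_1 & \cdots & b_\omega & & b_{\omega+1} & \cdots
\end{array}
$$
At a nonlimit turn $\xi<\omega_1$, Player $\mathrm{I}$ picks $A_\xi\in[\mathbb{P}]^{\leq\aleph_0}_+$. If $\xi=\zeta+1$, then $A_\xi$ must include $A_\zeta$, and every common extension of $A_\xi$ must extend $b_\zeta$. At a limit turn $\xi\leq\omega_1$ he does not move, and $A_\xi$ stands for $\bigcup_{\zeta<\xi}A_\zeta$. At each turn $\xi$, Player $\mathrm{II}$ picks a common extension $b_\xi$ of $A_\xi$. She wins if she can do so for all $\xi\leq\omega_1$.

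A function $\sigma:\omega_1\times[\mathbb{P}]^{\leq\aleph_0}_+\to\mathbb{P}$ is a {\it winning $*$-operation\/} if she wins every play in which, for each $\xi<\omega_1$, she picks $\sigma(\xi,A_\xi)$ whenever that is legal. If such a $\sigma$ exists, $\mathbb{P}$ is {\it $*$-operationally closed\/}. If $\sigma$ can be taken independent of $\xi$, then $\mathbb{P}$ is {\it $*$-tactically closed\/}.
\end{dfn}

We always assume that $\sigma(\xi,A)$ is a common extension of $A$. Changing the other values of a winning $*$-operation to common extensions leaves it winning.

Let $\gamma$ be $\omega$ or $\omega_1$. We call a sequence $\seq{A_\xi\mid\xi<\gamma}$ in $[\mathbb{P}]^{\leq\aleph_0}_+$ a {\it $\sigma$-play\/} if $A_\xi\cup\{\sigma(\xi,A_\xi)\}\subseteq A_{\xi+1}$ for all $\xi<\gamma$, and $A_\eta=\bigcup_{\xi<\eta}A_\xi$ for all limit $\eta<\gamma$. Such a sequence lists legal moves of Player $\mathrm{I}$ against $\sigma$. So if $\sigma$ is winning, Player $\mathrm{II}$ has a move at turn $\gamma$, that is,
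\begin{equation}\label{eq:win}
\text{the union of a $\sigma$-play has a common extension.}
\end{equation}
This is all we need to know about the game.

\section{Preservation of $\mathrm{PFA}$}\label{sec:PFA}

\begin{thm}[Yoshinobu \cite{y17}]\label{thm:main}
If $\mathrm{PFA}$ holds and $\mathbb{P}$ is $*$-operationally closed, then $\mathbb{P}$ forces $\mathrm{PFA}$.
\end{thm}

Fix a winning $*$-operation $\sigma$ for $G^*(\mathbb{P})$ and an uncountable regular $\theta$ with $\mathbb{P},\sigma\in H_\theta$. We first define the set $\mathcal{N}_\xi\subseteq H_\theta$ of candidates for the $\xi$-th turn.

\begin{dfn}
By recursion on $\xi<\omega_1$, let
$$
\mathfrak{A}_\xi=\seq{H_\theta,\in,\mathbb{P},\sigma,\zeta,\mathcal{N}_\zeta}_{\zeta<\xi},
$$
where $\mathbb{P}$, $\sigma$ and the $\zeta$'s are constants and the $\mathcal{N}_\zeta$'s are predicates, and let $\mathcal{N}_\xi$ be the set of pairs $\seq{N,A}$ such that
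\begin{enumerate}[(a)]
\item $N$ is a countable elementary submodel of $\mathfrak{A}_\xi$;
\item $A$ is an upward closed subset of $N\cap\mathbb{P}$ which has a common extension in $\mathbb{P}$ and meets every dense subset of $\mathbb{P}$ lying in $N$.
\end{enumerate}
\end{dfn}

\begin{lma}\label{lma:nodes}
Let $\xi<\omega_1$.
\begin{enumerate}[(1)]
\item If $\seq{N,A}\in\mathcal{N}_\xi$ and $r$ is a common extension of $A$, then $A=\{a\in N\cap\mathbb{P}\mid r\leq a\}$.
\item If $N\prec\mathfrak{A}_\xi$ is countable and $p\in N\cap\mathbb{P}$, then there is an $A$ with $p\in A$ and $\seq{N,A}\in\mathcal{N}_\xi$.
\item For each $x\in H_\theta$, the following set is dense in $\mathbb{P}$:
$$
D(\xi,x)=\{\sigma(\xi,A)\mid\seq{N,A}\in\mathcal{N}_\xi\text{ and }x\in N\}.
$$
\end{enumerate}
\end{lma}

\begin{proof}
(1) Suppose $a\in N\cap\mathbb{P}$ and $r\leq a$. By (b), some member of $A$ either extends $a$ or is incompatible with $a$. The condition $r$ rules out the latter, so $a\in A$.

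(2) List the dense subsets of $\mathbb{P}$ in $N$ as $\seq{D_n\mid n<\omega}$. Define finite sets $B_n\in N$ by $B_0=\{p\}$ and $B_{n+1}=B_n\cup\{\sigma(n,B_n),d_n\}$, where $d_n\in D_n\cap N$ extends $\sigma(n,B_n)$. They form a $\sigma$-play, so by (\ref{eq:win}) their union has a common extension $r$. Put $A=\{a\in N\cap\mathbb{P}\mid r\leq a\}$.

(3) Let $p\in\mathbb{P}$. The language of $\mathfrak{A}_\xi$ is countable, so some countable $N\prec\mathfrak{A}_\xi$ contains $p$ and $x$. For $A$ as in (2) we have $\sigma(\xi,A)\leq p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lma:nodes}(2), $\mathbb{P}$ is proper, and so it preserves $\omega_1$. Let $\dot{\mathbb{Q}}$ name a proper poset, let $\dot D_\eta$ ($\eta<\omega_1$) name dense open subsets of it, and let $p_0\in\mathbb{P}$. We must find $p\leq p_0$ forcing that some filter on $\dot{\mathbb{Q}}$ meets every $\dot D_\eta$.

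Let $\mathbb{S}$ consist of the pairs $\seq{s,f}$ such that $s=\seq{p_s,\dot q_s}\in\mathbb{P}*\dot{\mathbb{Q}}$, $f$ is a finite partial function on $\omega_1$, and for every $\xi\in\dom f$,
\begin{enumerate}[(i)]
\item $f(\xi)=\seq{N^f_\xi,A^f_\xi}\in\mathcal{N}_\xi$;
\item $f\restrict\xi\in N^f_\xi$;
\item $p_s\leq\sigma(\xi,A^f_\xi)$.
\end{enumerate}
Put $\seq{t,g}\leq\seq{s,f}$ if $t\leq s$ and $g\supseteq f$.

Suppose $\seq{s,f}\in\mathbb{S}$ and $\xi<\eta$ are in $\dom f$. By (ii) we have $f(\xi)\in N^f_\eta$, so $N^f_\xi\subseteq N^f_\eta$ and $\sigma(\xi,A^f_\xi)\in N^f_\eta$. Lemma \ref{lma:nodes}(1) with $r=p_s$ now gives
\begin{equation}\label{eq:cohere}
A^f_\xi=A^f_\eta\cap N^f_\xi\quad\text{and}\quad\sigma(\xi,A^f_\xi)\in A^f_\eta.
\end{equation}
We will combine conditions in the following way.
\begin{itemize}
\item[$(\dagger)$] Suppose $\seq{s,f},\seq{u,g}\in\mathbb{S}$, $u\leq s$ and $\eta\in\dom f$. If $f\restrict\eta\subseteq g\in N^f_\eta$ and $\dom g\subseteq\eta$, then $\seq{u,f\cup g}\in\mathbb{S}$.
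\end{itemize}
Here only (ii) needs checking. For $\xi\in\dom g$ we have $(f\cup g)\restrict\xi=g\restrict\xi$. For $\xi\in\dom f\setminus\eta$ we have $(f\cup g)\restrict\xi=(f\restrict\xi)\cup g$, which is in $N^f_\xi$ because $g\in N^f_\eta\subseteq N^f_\xi$.

\medskip\noindent
\underline{Claim 1} $\mathbb{S}$ is proper.

\begin{proof}[Proof of Claim 1]
Let $\chi$ be a sufficiently large regular cardinal, let $M\prec H_\chi$ be countable and contain $\mathbb{P}$, $\dot{\mathbb{Q}}$, $\mathbb{S}$ and $\seq{\mathfrak{A}_\xi\mid\xi<\omega_1}$, and let $\seq{s_0,f_0}\in\mathbb{S}\cap M$. Put $\delta=M\cap\omega_1$ and $N=M\cap H_\theta$. For each $\xi<\delta$ we have $\mathfrak{A}_\xi\in M$ and hence $N\prec\mathfrak{A}_\xi$. As $\delta$ is a limit and a formula has only finitely many symbols, $N\prec\mathfrak{A}_\delta$.

By Lemma \ref{lma:nodes}(2), choose $A$ with $p_{s_0}\in A$ and $\seq{N,A}\in\mathcal{N}_\delta$. Every subset of $\mathbb{P}$ in $M$ lies in $N$, so $\sigma(\delta,A)$ is an $(M,\mathbb{P})$-generic extension of $p_{s_0}$. By Lemma \ref{lma:standard}(1) there is an $(M,\mathbb{P}*\dot{\mathbb{Q}})$-generic $s_1\leq s_0$ with $p_{s_1}=\sigma(\delta,A)$. Extend $f_0$ to $f_1$ by setting $f_1(\delta)=\seq{N,A}$. Then $\seq{s_1,f_1}$ is a condition below $\seq{s_0,f_0}$.

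To see that it is $(M,\mathbb{S})$-generic, let $E\in M$ be dense in $\mathbb{S}$ and let $\seq{s,f}\in E$ extend $\seq{s_1,f_1}$. By (ii), $f\restrict\delta\in M$. So the set
$$
X=\{t\mid\seq{t,g}\in E\text{ for some }g\supseteq f\restrict\delta\}
$$
lies in $M$, and it contains the $(M,\mathbb{P}*\dot{\mathbb{Q}})$-generic condition $s$. By Lemma \ref{lma:standard}(2) there are $t\in X\cap M$ and $u\leq s,t$. Choose $g\in M$ witnessing $t\in X$. Then $g\in N$ and $\dom g\subseteq\delta$. By $(\dagger)$, $\seq{u,f\cup g}$ is a common extension of $\seq{s,f}$ and $\seq{t,g}\in E\cap M$.
\end{proof}

\noindent
\underline{Claim 2} Let $\seq{s,f}\in\mathbb{S}$ and $\xi\in\omega_1\setminus\dom f$. Suppose $x\in H_\theta$ lies in $N^f_\eta$ for every $\eta\in\dom f$ above $\xi$. Then there is $\seq{t,g}\leq\seq{s,f}$ with $\xi\in\dom g$ and $x\in N^g_\xi$. If $\dom f\subseteq\xi$, we can also arrange that $p_t=\sigma(\xi,A^g_\xi)$.

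\begin{proof}[Proof of Claim 2]
Let $D$ be the dense set $D(\xi,\seq{f\restrict\xi,x})$ of Lemma \ref{lma:nodes}(3). We will choose $\seq{K,B}\in\mathcal{N}_\xi$ with $\seq{f\restrict\xi,x}\in K$, and extend $f$ to $g$ by setting $g(\xi)=\seq{K,B}$.

If $\dom f\subseteq\xi$, use the density of $D$ to choose the pair so that $\sigma(\xi,B)\leq p_s$, and let $t=\seq{\sigma(\xi,B),\dot q_s}$.

Otherwise let $\eta$ be the least element of $\dom f$ above $\xi$. Both $f\restrict\xi=f\restrict\eta$ and $x$ lie in $N^f_\eta$, and $D$ is definable from them in $\mathfrak{A}_\eta$. Hence $D\in N^f_\eta$, and $A^f_\eta$ meets $D$. By elementarity we can choose the pair in $N^f_\eta$, with $\sigma(\xi,B)\in A^f_\eta$. Then $p_s\leq\sigma(\eta,A^f_\eta)\leq\sigma(\xi,B)$, so $\seq{s,g\restrict\eta}\in\mathbb{S}$. Since $g\restrict\eta\in N^f_\eta$, $(\dagger)$ gives $\seq{s,g}\in\mathbb{S}$, and we let $t=s$.
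\end{proof}

Fix an enumeration in type $\omega$, possibly with repetitions, of each member of $[\mathbb{P}]^{\leq\aleph_0}_+$. Consider the following open subsets of $\mathbb{S}$.
\begin{itemize}
\item For $\eta<\omega_1$, $E_\eta$ is the set of $\seq{s,f}$ such that $\eta\in\dom f$ and $p_s\force\dot q_s\in\dot D_\eta$.
\item For limit $\eta<\omega_1$ and $n<\omega$, $E_{\eta,n}$ is the set of $\seq{s,f}\in E_\eta$ such that the $n$-th element of $A^f_\eta$ lies in $A^f_\xi$ for some $\xi\in\eta\cap\dom f$.
\end{itemize}
They are dense. To enter $E_\eta$, put $\eta$ into $\dom f$ by Claim 2 with $x=\emptyset$, and then strengthen $\dot q_s$. To go on into $E_{\eta,n}$, take $\xi<\eta$ above all elements of $\eta\cap\dom f$, and apply Claim 2 with $x$ the $n$-th element of $A^f_\eta$. By (\ref{eq:cohere}), the resulting condition satisfies $x\in A^g_\eta\cap N^g_\xi=A^g_\xi$.

Let $\mathbb{S}'$ be the set of $\seq{s,f}\in\mathbb{S}$ such that $p_s\leq p_0$ and $p_s=\sigma(\xi,A^f_\xi)$ for some $\xi\in\dom f$. By the last sentence of Claim 2, $\mathbb{S}'$ is a dense subset of the cone below $\seq{\seq{p_0,1_{\dot{\mathbb{Q}}}},\emptyset}$, so it is proper by Claim 1. By $\mathrm{PFA}$ there is a filter $F$ on $\mathbb{S}'$ meeting every $E_\eta$ and every $E_{\eta,n}$.

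The union of the second coordinates of members of $F$ is a function $\xi\mapsto\seq{N_\xi,A_\xi}$ defined on all of $\omega_1$. By (\ref{eq:cohere}) we have $A_\xi\cup\{\sigma(\xi,A_\xi)\}\subseteq A_\eta$ whenever $\xi<\eta$, and the sets $E_{\eta,n}$ give $A_\eta=\bigcup_{\xi<\eta}A_\xi$ for limit $\eta$. Thus $\seq{A_\xi\mid\xi<\omega_1}$ is a $\sigma$-play, and by (\ref{eq:win}) its union has a common extension $p$.

For each $\seq{s,f}\in F$ there is a $\xi$ with $p_s=\sigma(\xi,A_\xi)\in A_{\xi+1}$, and so $p\leq p_s\leq p_0$. Since $F$ is directed, it follows that $p$ forces $\{\dot q_s\mid\seq{s,f}\in F\}$ to be directed. Since $F$ meets each $E_\eta$, $p$ also forces that the filter generated by this set meets each $\dot D_\eta$.
\end{proof}

\end{document}
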